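\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathbf{1}}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{\large\bf Converse limit theorems and time reversal for stationary
sequences, with applications to intermittent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the converse of the Billingsley--Ibragimov theorem: if a stationary
ergodic martingale has a moment of some order $p>1$ and $M_n/\sqrt n$ is tight,
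then its variance is finite. As a consequence, tightness implies the central
limit theorem under the Maxwell--Woodroofe condition in $L^p$, for any $p>1$.
For $p=1$ the converse fails completely: the partial sums of every centered
stationary ergodic sequence can be imitated in probability by a stationary
martingale. The quenched and almost sure converses remain true for $p=1$, and
allow a coboundary with no moments. We also show that, for every stationary
ergodic sequence, the law of the iterated logarithm and its functional form are
invariant under time reversal, and that the almost sure invariance principle is
not. The results apply to unbounded functions of generalized Pomeau--Manneville
maps of any parameter $\gamma\in(0,1)$.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

For centered i.i.d.\ variables, a finite variance is necessary as well as
sufficient, both for the central limit theorem with normalization $\sqrt n$ and
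for the law of the iterated logarithm (Strassen (1966)). For dependent sequences,
these theorems are most often obtained by reduction to a martingale. Dedecker,
Gou\"ezel and Merlev\`ede (2010) proceeded in this way for unbounded functions of
intermittent maps, with the aim of getting as near as possible to the i.i.d.\
theory. Their proof runs into two general limitations of the martingale method.

The first one concerns moments. First order estimates on the dependence produce a
martingale which is only integrable. To show that it is square integrable one
uses the theorem of Gordin (1973), see Esseen and Janson (1985), and this
requires the moment bound $\liminf\E|S_n|/\sqrt n<\infty$. When the martingale
has infinite variance, the method gives no conclusion: the first moment might be
carried by rare events, and the limit theorem might still hold. Converse theorems
are known in the presence of a regenerative or spectral structure. See Chen
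(1999) and Brown, Rosenthal and Zhou (2026) for irreducible Markov chains, and
Gou\"ezel (2010) for Gibbs--Markov maps. For general stationary martingales, the
closest result that we know of is the two-sided converse to the law of the
iterated logarithm given by Steiger (1974).

The second one is the direction of time. The martingale belongs to the Markov
chain associated with the map, and this chain runs through the orbits backwards.
Dedecker, Gou\"ezel and Merlev\`ede (2010) obtained the almost sure invariance
principle for the chain only, and left open the case of the map; see also
Melbourne and Nicol (2005, Remark 1.1). For their observables, the question was
settled by Dedecker, Gou\"ezel and Merlev\`ede (2012), and Cuny and Merlev\`ede
(2015) treated reverse martingales. Both papers prove the limit theorem afresh in
the other direction of time. They do not decide which almost sure theorems pass
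from one direction to the other.

In this paper we deal with both problems for general stationary sequences. There
are four main ingredients.

\begin{enumerate}
\item \emph{A logarithmic potential.} If the variance is infinite and
$M_n/\sqrt n$ is tight, then $\E\ln(1+\E(|M_n|\mid\F_0))$ gains almost $\ln2$
each time $n$ is doubled. This is too fast for a martingale in $L^p$, $p>1$.
\item \emph{Inducing.} An almost sure or quenched bound on the sums provides a
set on which the induced martingale has almost two moments, although the original
one is only integrable.
\item \emph{A betting system of finite cost.} The classical doubling strategy
cancels a debt by fair bets, at an infinite expected cost. We make the cost
finite by letting debts of opposite signs offset each other, on time scales which
are chosen at random and are therefore rarely observed.
\item \emph{Moving the starting point.} By the ergodic theorem, a backward orbit
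of length $n$ is, up to $o(n)$ steps, a forward orbit issued from a set on which
the forward estimates are uniform.
\end{enumerate}

\subsection{Statements of the converse theorems}

Let $\theta$ be an invertible, ergodic, measure preserving transformation of
$(\Omega,\mathcal A,\p)$. For a random variable $\xi$ we write
$\xi_n=\xi\circ\theta^n$. The forward and backward sums of a real random variable
$X$ are
\[
S_n=X_1+\dots+X_n,\qquad S_n^-=X_0+X_{-1}+\dots+X_{1-n}=S_n\circ\theta^{-n}.
\]
Let $\F_n=\theta^{-n}\F_0$ be a nondecreasing filtration. A \emph{martingale
difference} is an integrable, $\F_0$-measurable variable $d$ such that
$\E(d\mid\F_{-1})=0$. We always write $M_n=d_1+\dots+d_n$. Billingsley (1961) and
Ibragimov (1963) proved that $M_n/\sqrt n$ converges in law to
$\mathcal N(0,\E d^2)$ when $\E d^2<\infty$. Our first result is the converse.

\begin{thm}\label{tight}
Let $d$ be a martingale difference such that $(M_n/\sqrt n)$ is tight. Then
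either $\E d^2<\infty$, or $\E|M_n|=n^{1-o(1)}$. In particular, if $d\in L^p$ for
some $p>1$, then $\E d^2<\infty$.
\end{thm}

When $p=1$, the martingale property places no constraint on limits in law.

\begin{thm}\label{flex}
Let $X$ be any integrable centered random variable, and let $r_n\to\infty$. On an
ergodic extension of $(\Omega,\p,\theta)$, there exist a filtration and a
martingale difference $d$ such that $\E(M_n\mid X_t,\,t\in\Z)=0$ and
\[
\lim_{n\to\infty}\p\Big(\max_{1\le k\le n}|S_k-M_k|>r_n\Big)=0 .
\]
\end{thm}

For instance, fractional Brownian motion of any index in $(0,1)$ is the scaling
limit of a stationary ergodic martingale. If $(X_t)$ is an ergodic Gaussian
sequence such that $\E S_n^2/n$ is bounded and has no limit, we get a martingale
such that $M_n/\sqrt n$ is tight and does not converge in law. If $(X_t)$ is
i.i.d.\ standard Gaussian and $r_n=o(\sqrt n)$, we get a martingale of infinite
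variance which satisfies Donsker's theorem. Indeed
$\E|S_n-M_n|\ge\E|S_n|$, so that $M_n/\sqrt n$ is not uniformly integrable.

Such examples disappear when the limit theorem is required to hold for almost
every past.

\begin{thm}\label{quenched}
Let $X=d+g\circ\theta^{-1}-g$, where $d$ is a martingale difference and $g$ is
$\F_0$-measurable. Assume that, with positive probability, the conditional laws
of $S_n/\sqrt n$ given $\F_0$ form a tight family. Then $\E d^2<\infty$.
\end{thm}

We now come to almost sure results. Let $\LL x=\ln\ln(x\vee e^e)$ and
$b_n=\sqrt{2n\LL n}$. Note that $b_n$ is increasing and $b_n/n$ is nonincreasing.
We say that $(S_n)$ satisfies the \emph{bounded law of the iterated logarithm} if
$\limsup|S_n|/b_n<\infty$ almost surely. It satisfies the \emph{almost sure
invariance principle} with variance $\sigma^2$ if, on an enlarged space, there
are i.i.d.\ variables $Z_i$ of law $\mathcal N(0,\sigma^2)$ such that
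$S_n-\sum_{i\le n}Z_i=o(b_n)$ almost surely.

\begin{defn}
A random variable $\xi$ is negligible if, for every $\varepsilon>0$, there exist
a set $E$ with $\p(E)>1-\varepsilon$ and numbers $\varepsilon_n\to0$ such that
$|\xi_1+\dots+\xi_n|\le\varepsilon_nb_n$ on $E\cap\theta^{-n}E$, for all
$n\geq1$.
\end{defn}

Every coboundary $g\circ\theta^{-1}-g$ is negligible, whatever the tails of $g$:
take $E=\{|g|\le C\}$.

\begin{thm}\label{lil}
Let $X=d+\xi$, where $d$ is a martingale difference and $\xi$ is negligible.
\begin{enumerate}
\item If $\E d^2=\infty$, then $\limsup S_n/b_n=+\infty$ and
$\liminf S_n/b_n=-\infty$ almost surely. The same holds for $(S_n^-)$.
\item If $(S_n)$ or $(S_n^-)$ satisfies the bounded law of the iterated
logarithm, then $\E d^2<\infty$, and both sequences satisfy the almost sure
invariance principle with variance $\E d^2$.
\end{enumerate}
\end{thm}

The result of Steiger (1974) corresponds to the assertion
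$\limsup|M_n|/b_n=\infty$, and we shall not use it. It does not give Item 1,
because $S_n-M_n$ may be much larger than $b_n$ at exceptional times, and could
cancel the large values of $M_n$. For i.i.d.\ variables, the one-sided converse
is due to Martikainen (1980), Rosalsky (1980) and Pruitt (1981). When $d$ is
known to be in $L^2$ and $\xi$ is a coboundary, the forward part of Item 2 is the
argument of Dedecker, Gou\"ezel and Merlev\`ede (2010), which rests on a lemma of
Voln\'y and Samek (2000).

The next theorem has no martingale in its statement.

\begin{thm}\label{MW}
Let $1<p\le2$, and let $X\in L^p$ be $\F_0$-measurable, with
\begin{equation}\label{condMW}
\sum_{n\ge1}n^{-3/2}\|\E(S_n\mid\F_0)\|_p<\infty .
\end{equation}
\begin{enumerate}
\item If $(S_n/\sqrt n)$ is tight, then it converges in law to
$\mathcal N(0,\sigma^2)$ for some $\sigma\ge0$.
\item Assume that \eqref{condMW} holds with an additional factor $\ln n$. If
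$(S_n/\sqrt n)$ is not tight, the conclusion of Item 1 of Theorem \ref{lil}
holds. If the bounded law of the iterated logarithm holds, then so do the central
limit theorem and the almost sure invariance principle, in both directions of
time.
\end{enumerate}
\end{thm}

For $p=2$ tightness is automatic, and Item 1 is the theorem of Maxwell and
Woodroofe (2000). For $p<2$ it is not automatic, as i.i.d.\ variables show. By
interpolation, all the assumptions on $X$ are satisfied if $X$ is
$\F_0$-measurable, has a moment of some order larger than $1$, and
$\|\E(X_n\mid\F_0)\|_1=O(n^{-a})$ for some $a>1/2$. In this scale, Gordin's
theorem requires $a>1$, together with a bound on $\E|S_n|$.

\subsection{Time reversal}

The following theorem involves no moment and no mixing assumption. Let $w_n$
(resp.\ $w_n^-$) be the polygonal function on $[0,1]$ equal to $S_k/b_n$ (resp.\
$S_k^-/b_n$) at $k/n$. Let $Jw(t)=w(1)-w(1-t)$.

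\begin{thm}\label{rev}
Let $X$ be any real random variable.
\begin{enumerate}
\item Almost surely, $\limsup|S_n|/b_n=\limsup|S_n^-|/b_n$.
\item The sequence $(w_n)$ is almost surely relatively compact in $C[0,1]$ with
cluster set $\mathcal K$ if and only if $(w_n^-)$ is almost surely relatively
compact with cluster set $J\mathcal K$, for any compact set $\mathcal K$ of
functions vanishing at $0$.
\end{enumerate}
\end{thm}

Strassen's ball is invariant under $J$. Hence an almost sure invariance principle
for the Markov chain of a map always yields the functional law of the iterated
logarithm for the map. It does not yield the invariance principle itself.

\begin{thm}\label{norev}
There exists a sequence $X_t=f(\dots,\omega_{t-1},\omega_t)$, where the
$\omega_t$ are i.i.d.\ and $X_t$ has moments of all orders, such that $(S_n)$
satisfies the almost sure invariance principle with variance $1$, while $(S_n^-)$
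does not satisfy it with any variance.
\end{thm}

Here $S_n^-$ is the Birkhoff sum of $f$ for the one-sided Bernoulli shift which
erases the last coordinate, and $S_n$ is the sum of $f$ along the associated
Markov chain.

\subsection{Consequences for intermittent maps}

Let $T$ be a generalized Pomeau--Manneville (GPM) map of parameter
$\gamma\in(0,1)$, in the sense of Definition 1.1 of Dedecker, Gou\"ezel and
Merlev\`ede (2010). Thus $T$ is a transitive map of $[0,1]$ with finitely many
branches, which are $C^2$ and expanding except at the fixed point $0$, where
$T'(0)=1$ and $T''(x)\sim cx^{\gamma-1}$. It need not be Markov. Let $\nu$ be its
absolutely continuous invariant probability, which is ergodic. Let $K$ be the
transfer operator with respect to $\nu$, and let $(Y_i)$ be the stationary Markov
chain with kernel $K$.

Given a nonincreasing function $H$, consider the functions $f$ which are
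monotonic on an interval, vanish outside it, and satisfy $\nu(|f|>t)\le H(t)$. We
denote by $\mathcal F(H,\nu)$ their closed absolutely convex hull in $L^1(\nu)$.

\begin{thm}\label{gpm}
Let $T$ be a GPM map of parameter $\gamma\in(0,1)$, and let
$f\in\mathcal F(H,\nu)$, where $H(t)=O(t^{-q})$ for some $q>1$. Let $\Sigma_n$
stand for either of the sums $\sum_{i=0}^{n-1}(f\circ T^i-\nu(f))$ and
$\sum_{i=1}^n(f(Y_i)-\nu(f))$. There exists $\sigma\in[0,\infty]$ with the
following properties.
\begin{enumerate}
\item If $\sigma<\infty$, then $\Sigma_n/\sqrt n$ converges in law to
$\mathcal N(0,\sigma^2)$.
\item If $\sigma=\infty$, then $(\Sigma_n/\sqrt n)$ is not tight, and almost
surely $\limsup\Sigma_n/b_n=+\infty$ and $\liminf\Sigma_n/b_n=-\infty$.
\item If one of the two sums satisfies the bounded law of the iterated logarithm,
then $\sigma<\infty$, and both satisfy the almost sure invariance principle with
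variance $\sigma^2$.
\end{enumerate}
\end{thm}

This covers every piecewise monotonic function with a moment of order larger than
$1$. The number $\sigma$ is the $L^2$ norm of the function $m$ defined in
\eqref{defm}, so that $m\in L^2$ is necessary and sufficient for the central
limit theorem. By contrast, the assumptions $\gamma<1/2$ and
$\int_0^\infty xH(x)^{(1-2\gamma)/(1-\gamma)}dx<\infty$ of Dedecker, Gou\"ezel
and Merlev\`ede (2010) are sufficient conditions. They have the advantage of
involving $H$ only.

Section \ref{secproba} contains the proofs of the positive results on stationary
sequences. The two constructions are carried out in Section \ref{secex}, and
Section \ref{secdyn} deals with intermittent maps. The classical results that we
use are stated as (A1)--(A5) in the appendix. The letter $C$ denotes constants
whose value is irrelevant.

\section{Proofs of the probabilistic results}\label{secproba}

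\subsection{Proof of Theorem \ref{tight}}

Assume that $\E d^2=\infty$, and let $U_n=\E(|M_n|\mid\F_0)$. We first check that
\begin{equation}\label{Ubig}
U_n/\sqrt n\to\infty\quad\text{in probability.}
\end{equation}
The set $A=\{U_n\le a\sqrt n\}$ is in $\F_0$. The weak type inequality (A1) for
the martingale $(\I_AM_k)_{k\le n}$ gives, for any $L>0$,
\[
\p(A)\le\frac{3a}{L}+\p\Big(\sum_{k=1}^nd_k^2\le L^2n\Big).
\]
The last term tends to $0$ by the ergodic theorem, and \eqref{Ubig} follows.

Let $U_n'=U_n\circ\theta^n=\E(|M_{2n}-M_n|\mid\F_n)$. By Jensen's inequality and
the triangle inequality,
\[
\E(|M_{2n}|\mid\F_n)\ge\max(|M_n|,\,U_n'-|M_n|).
\]
The right hand side is equal to $|M_n|+(U_n'-2|M_n|)_+$, and it is at least
$U_n'/2$. Fix $\varepsilon\in(0,1)$, and put
\[
W_n=1+U_n,\qquad W_n'=1+U_n',\qquad\Gamma=\{1+2|M_n|\le\varepsilon W_n'\}.
\]
Conditioning on $\F_0$, we obtain
\begin{equation}\label{twoineq}
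W_{2n}\ge W_n+(1-\varepsilon)\E(W_n'\I_\Gamma\mid\F_0),\qquad
W_{2n}\ge\tfrac12\E(W_n'\mid\F_0).
\end{equation}
By \eqref{Ubig} and the tightness assumption, $\eta_n=\p(\Gamma^c)$ tends to $0$.

Let $\alpha=W_n/W_{2n}$ and $\beta=(1-\varepsilon)W_n'/W_{2n}$. Since $W_{2n}$ is
$\F_0$-measurable, \eqref{twoineq} gives $\E(\alpha+\beta\I_\Gamma)\le1$ and
$\E\beta\le2$. We apply the inequality $\ln t\le2t-1-\ln2$ to $\alpha$, and to
$\beta$ on $\Gamma$. On $\Gamma^c$, we use $\ln\beta\le\sqrt\beta$ and the
Cauchy--Schwarz inequality. This gives
\[
\E\ln\alpha+\E\ln\beta\le2-(1+\ln2)(2-\eta_n)+\sqrt{2\eta_n}=-2\ln2+o(1).
\]
Let $a_n=\E\ln W_n$, so that $0\le a_n\le\ln(1+\E|M_n|)$. By stationarity, the
left hand side above is $2(a_n-a_{2n})+\ln(1-\varepsilon)$. As $\varepsilon$ is
arbitrary,
\[
\liminf_{n\to\infty}\,(a_{2n}-a_n)\ge\ln2 .
\]
Hence $\E|M_{2^j}|\ge2^{j(1-o(1))}$. Since $\E|M_n|$ is nondecreasing and at most
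$n\E|d|$, we get $\E|M_n|=n^{1-o(1)}$. Finally, if $d\in L^p$ with $1<p\le2$,
then $\|M_n\|_p\le Cn^{1/p}$ by (A1), and this case is excluded. \qed

\subsection{Proof of Theorem \ref{rev}}

Let $G$ be a set of positive measure, and let $N=N(n,\omega)$ be the smallest
integer $N\ge n$ such that $\theta^{-N}\omega\in G$. By the ergodic theorem,
$N/n\to1$ almost surely. Moreover,
\begin{equation}\label{revid}
S_k^-(\omega)=(S_N-S_{N-k})(\theta^{-N}\omega)\qquad\text{for }0\le k\le N.
\end{equation}

The two upper limits in Item 1 are invariant, hence constant. Assume that the
first one is smaller than $c$. For some $C$, the set
$G=\{|S_k|\le cb_k+C\text{ for all }k\}$ has positive measure. By \eqref{revid},
$|S_n^-|\le cb_N+cb_{N-n}+2C=(c+o(1))b_n$. This proves one inequality, and the
other one follows by exchanging $\theta$ and $\theta^{-1}$.

Assume now that $\dist(w_n,\mathcal K)\to0$ almost surely, where $\mathcal K$ is
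compact. By Egorov's theorem, we may choose $G$ so that the convergence is
uniform on $G$. By \eqref{revid}, $w_N^-(\omega)=Jw_N(\theta^{-N}\omega)$, and
this function is within $o(1)$ of $J\mathcal K$. We have
$w_n^-(t)=(b_N/b_n)\,w_N^-(tn/N)$, and $J\mathcal K$ is bounded and
equicontinuous. Therefore $\dist(w_n^-,J\mathcal K)\to0$ almost surely.

Thus $(w_n^-)$ is relatively compact, and its cluster set $\mathcal K'$ is
contained in $J\mathcal K$. By equicontinuity, $\mathcal K'$ is the same at
$\omega$ and at $\theta\omega$. It is therefore almost surely constant, as one
sees by testing it against a countable base of open sets. The same argument for
$\theta^{-1}$ gives $\dist(w_n,J\mathcal K')\to0$. If $\mathcal K$ is the cluster
set of $(w_n)$, it follows that $\mathcal K'=J\mathcal K$. The converse
implication is symmetric. \qed

\subsection{Induced martingales}

Let $B\in\F_0$ have positive measure, and let $\p_B=\p(\cdot\mid B)$. For
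$\omega\in B$, let $0=\tau_0<\tau_1<\cdots$ be the \emph{return times}, that is,
the integers $k\ge0$ such that $\theta^k\omega\in B$. They are stopping times. We
put $\widetilde M_j=M_{\tau_j}$.

\begin{lma}\label{induce}
Under $\p_B$, $(\widetilde M_j,\F_{\tau_j})$ is a martingale, whose increments
are stationary for the first return map. If $\E_B\widetilde M_1^2<\infty$, then
$\E d^2<\infty$.
\end{lma}

\begin{proof}
The first return map is invertible and ergodic, and it shifts the increments and
the filtration. By Kac's formula (A2), $\sum_{k\le\tau_1}|d_k|$ is integrable on
$B$. Hence $M_{n\wedge\tau_1}=\E(\widetilde M_1\mid\F_n)$ on $B$. For $n=0$, this
is the martingale property. If $\widetilde M_1$ is square integrable, it also
gives
$\E_B\sum_{k\le n\wedge\tau_1}d_k^2=\E_BM_{n\wedge\tau_1}^2\le\E_B\widetilde
M_1^2$. We let $n\to\infty$ and apply (A2) again.
\end{proof}

Fix an integer $m\ge1$ and a number $x>0$. Let $\sigma_0=0$, and let $\sigma_i$
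be the first return time $k>\sigma_{i-1}$ such that
\begin{equation}\label{moves}
|M_k-M_{\sigma_{i-1}}|>x\qquad\text{or}\qquad k-\sigma_{i-1}>m .
\end{equation}
The $i$th step is \emph{long} if $\sigma_i-\sigma_{i-1}>m$, and \emph{short}
otherwise. Among the first $i$ steps, at most $\sigma_i/m$ are long.

\begin{lma}\label{rate}
Assume that $\liminf_i i/\sigma_i\le5/m$ with positive $\p_B$-probability. Then
\[
\p_B(|\widetilde M_j|>2x)\le\frac{5j}{m\,\p(B)}\qquad\text{for all }j\ge1 .
\]
\end{lma}

\begin{proof}
If $(\tau_r,\tau_{r+j}]$ contains no $\sigma_l$, then $\widetilde M_r$ and
$\widetilde M_{r+j}$ are within $x$ of the same $M_{\sigma_l}$. Each $\sigma_l$
lies in at most $j$ of these intervals. Hence, among the integers $r$ such that
$\tau_{r+j}\le\sigma_i$, at most $ji$ satisfy
$|\widetilde M_{r+j}-\widetilde M_r|>2x$. By the ergodic theorem, the number of
such integers is almost surely
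$(\p(B)\,\p_B(|\widetilde M_j|>2x)+o(1))\sigma_i$.
\end{proof}

\subsection{Proof of Theorem \ref{quenched}}

For $a$ large enough, the set
\[
B=\{|g|\le a\}\cap\{\p(|S_n|>a\sqrt n\mid\F_0)\le1/4\text{ for all }n\}\in\F_0
\]
has positive measure. Take $x=4a\sqrt m$ in \eqref{moves}. Since
$S_k=M_k+g_0-g_k$, we have $|S_{\sigma_1}|>2a\sqrt m$ on $\{\sigma_1\le m\}$. On
this event, given $\F_{\sigma_1}$, the inequality
$|S_m-S_{\sigma_1}|\le a\sqrt m$ holds with probability at least $3/4$, and it
implies $|S_m|>a\sqrt m$. Therefore $\p(\sigma_1\le m\mid\F_0)\le1/3$ on $B$.

By stationarity, each step is short with probability at most $1/3$. By Fatou's
lemma, the lower density of the short steps is at most $1/3$ with positive
probability. In that case $\liminf i/\sigma_i\le3/(2m)$. Lemma \ref{rate} gives
\[
\p_B(|\widetilde M_j|>8a\sqrt m)\le Cj/m\qquad\text{for all }j,m\ge1 .
\]
Thus $\widetilde M_1\in L^{3/2}$, and $(\widetilde M_j/\sqrt j)$ is tight. We
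conclude by Theorem \ref{tight} and Lemma \ref{induce}. \qed

\subsection{Proof of Theorem \ref{lil}}

We start with the case where the martingale has almost two moments.

\begin{prop}\label{exit}
Let $d$ be a martingale difference. Assume that, for some $a,C>0$,
\begin{enumerate}
\item[(i)] $\p(|d|>y)\le Cy^{-2}\LL y$ for all $y\ge1$;
\item[(ii)] $\p(M_n\ge-ab_n)\ge1/2$ for all $n\geq1$;
\item[(iii)] $\limsup M_n/b_n<a$ almost surely.
\end{enumerate}
Then $\E d^2<\infty$.
\end{prop}

\begin{proof}
Assume the contrary. Let $v=576a^2$, and choose $A$ such that
$\E(d^2\I_{|d|\le A})>v$. For large $j$, put
\[
n=2^j,\qquad x=3ab_n,\qquad\lambda=\frac{\LL n}{4x},\qquad y=\frac{\sqrt j}{\lambda}.
\]
Then $\lambda A\le1$, $e^{\lambda x}=(\ln n)^{1/4}\le j^{1/4}$ and
$\lambda^2vn/4=2\lambda x$. For $0\le k\le n$, let
\[
N_k=M_{n+k}-M_n,\qquad
V_k=\sum_{l=n+1}^{n+k}\E(d_l^2\I_{|d_l|\le A}\mid\F_{l-1}).
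\]
Define the events $A_j=\{M_n\ge-ab_n\}\in\F_n$ and
$E_j=\{\max_{k\le n}N_k>x\}\cup\{V_n<vn\}\in\F_{2n}$. By (iii), the inequality
$b_{2n}\le2b_n$ and the ergodic theorem, only finitely many of the events
$A_j\cap E_j$ occur. By (A3),
\begin{equation}\label{levy}
\sum_j\I_{A_j}\,\p(E_j\mid\F_{2^j})<\infty\quad\text{almost surely.}
\end{equation}

Let $\varphi(z)=e^{\lambda z}$ for $z\le x+A$, and continue $\varphi$ by its
tangent beyond $x+A$. This function is convex, and $e^t\ge1+t+t^2/3$ for
$|t|\le1$. Hence
\[
\varphi(z+u)\ge\varphi(z)\Big(1+\lambda u+\frac{\lambda^2u^2}3\I_{|u|\le A}\Big)
\qquad\text{for }z\le x,\ u\in\R .
\]
Let $\rho=n\wedge\min\{k:N_k>x\}$. Since $1+t/3\ge e^{t/4}$ on $[0,1]$, the
process $\varphi(N_{k\wedge\rho})\exp(-\lambda^2V_{k\wedge\rho}/4)$ is a
submartingale, which starts at $1$. Outside $E_j$, its final value is at most
$e^{\lambda x-\lambda^2vn/4}=(\ln n)^{-1/4}$. In all cases
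$N_\rho\le x+y+\Gamma_j$, where $\Gamma_j=\sum_{l=n+1}^{2n}(|d_l|-y)_+$, so that
$\varphi(N_\rho)\le ej^{1/4}(1+\sqrt j+\lambda\Gamma_j)$. For large $j$, we
obtain
\begin{equation}\label{keyexit}
\frac12\le2e\,j^{3/4}\,\p(E_j\mid\F_n)+e\,j^{1/4}\,\E(\lambda\Gamma_j\mid\F_n).
\end{equation}
By (i),
$\E(\lambda\Gamma_j)\le C\lambda ny^{-1}\LL y\le Cj^{-1/2}(\ln j)^2$. We multiply
\eqref{keyexit} by $\I_{A_j}/j$ and sum over $j$. With \eqref{levy}, this shows
that $\sum_j\I_{A_j}/j<\infty$ almost surely. This series is then bounded on a
set $G$ of probability at least $3/4$. But $\p(A_j\cap G)\ge1/4$ by (ii), so that
its integral over $G$ is infinite, a contradiction.
\end{proof}

\begin{prop}\label{onesided}
Let $d$ be a martingale difference. Assume that there exist $c>0$ and a set $E$
with $\p(E)>9/10$ such that $M_n\le cb_n$ on $E\cap\theta^{-n}E$ for all $n\ge1$.
Then $\E d^2<\infty$.
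\end{prop}

\begin{proof}
The set $E$ may depend on the future, so we induce on
$B=\{\p(E\mid\F_0)\ge9/10\}$, which has positive measure. If $\rho$ is a stopping
time which is a return time whenever it is finite, then
\begin{equation}\label{reliable}
\p_B(\rho<\infty,\ \theta^\rho\omega\notin E)\le1/10 .
\end{equation}
By Lemma \ref{induce}, it suffices to check the assumptions of Proposition
\ref{exit} for $\widetilde M$.

Let $\rho$ be the first return time $k\geq1$ such that $M_k>cb_k$. If
$\rho<\infty$, one of the points $\omega$ and $\theta^\rho\omega$ is outside $E$.
Hence $\p_B(\rho<\infty)\le1/5$. Since $\tau_j/j\to1/\p(B)$, the constant
$\limsup\widetilde M_j/b_j$ is not $+\infty$. This gives (iii) for all large $a$.

Now take $x=cb_m$ in \eqref{moves}. Call an index $i$ good if
$\theta^{\sigma_i}\omega\in E$, and let $\beta_i$ be the number of bad indices in
$[1,i]$. By \eqref{reliable} and Fatou's lemma, $\liminf\beta_i/i\le1/10$ with
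positive probability. We work on this event. The lower limit is attained along
good indices, because replacing $i$ by the last good index in $[1,i]$ does not
increase $\beta_i/i$.

Let $i_0<i$ be good indices. Cut $[\sigma_{i_0},\sigma_i]$ at the times
$\sigma_l$ such that $l$ is good. On a piece of length $\Delta$, the increment of
$M$ is at most $cb_\Delta\le x(1+\Delta/m)$. If the piece consists of a single
short step, the increment is at most $x$ and its modulus exceeds $x$, so it is
less than $-x$. There are at least $i-i_0-2\beta_i-\sigma_i/m$ pieces of this
kind. Each other piece contains a bad index or is a long step, so there are at
most $\beta_i+\sigma_i/m$ of them. Therefore
\[
\frac{M_{\sigma_i}-M_{\sigma_{i_0}}}{x}\le-(i-i_0)+3\beta_i+\frac{3\sigma_i}m .
\]
The left hand side is $o(\sigma_i)$ by the ergodic theorem. It follows that
$\liminf i/\sigma_i\le30/(7m)$, and Lemma \ref{rate} gives
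\[
\p_B(|\widetilde M_j|>2cb_m)\le\frac{5j}{m\,\p(B)}\qquad\text{for all }j,m\ge1 .
\]
The choice $j=1$ proves (i). The choice $m=j\lceil10/\p(B)\rceil$ proves (ii) for
all large $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lil}]
Assume that $\limsup S_n/b_n<+\infty$ with positive probability, hence almost
surely. Intersect the set $\{\sup_nS_n/b_n\le C\}$, for a large $C$, with a set
given by the negligibility of $\xi$. We obtain a set $E$ as in Proposition
\ref{onesided}, so that $\E d^2<\infty$. The same argument works with $S_n^-$,
since $S_n=S_n^-\circ\theta^n$. Applying this also to $-X$, we get Item 1.

Under the assumption of Item 2, $(S_n)$ satisfies the bounded law of the iterated
logarithm by Theorem \ref{rev}, and $\E d^2<\infty$ by Item 1. By (A4),
$R_n=S_n-M_n$ satisfies the bounded law as well. Let $E$ be a set given by the
negligibility of $\xi$, and let $G=E\cap\{\sup_n|R_n|/b_n\le C\}$. For almost
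every $\omega\in G$, the last time $s\le n$ such that $\theta^s\omega\in G$
satisfies $n-s=o(n)$. Hence
\[
|R_n|\le|R_s|+|R_{n-s}|\circ\theta^s\le\varepsilon_sb_s+Cb_{n-s}=o(b_n).
\]
As $\p(G)$ can be taken arbitrarily close to $1$, we have $R_n=o(b_n)$ almost
surely. By Theorem \ref{rev}, the backward sums of $\xi$ are $o(b_n)$ too. We
conclude by (A4).
\end{proof}

\subsection{Proof of Theorem \ref{MW}}

We use the averaged martingales of Wu and Woodroofe (2004), and a subadditivity
argument of Peligrad and Utev (2005). Let $V_n=\E(S_n\mid\F_0)$ and
$v(n)=\|V_n\|_p$. The sequence $v$ is subadditive. Hence
$v(n)\le\frac2{n-1}\sum_{k<n}v(k)$ for $n\geq2$, and
$\max_{n\le2^j}v(n)\le\sum_{i\le j}v(2^i)$. By \eqref{condMW}, the numbers
$c_j=2^{-j/2}\max_{n\le2^j}v(n)$ are summable. Under the assumption of Item 2, we
even have $\sum jc_j<\infty$.

For $N=2^j$, let $g=N^{-1}\sum_{n=0}^{N-1}V_n$ and
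$d^{(j)}=X+g-\E(X+g\mid\F_{-1})$. Denote by $M^{(j)}$ the corresponding
martingale. Since $\E(X_1+g_1\mid\F_0)=g+V_N/N$, we have
\[
S_n-M_n^{(j)}=g_0-g_n+\frac1N\sum_{k=0}^{n-1}V_N\circ\theta^k .
\]
Thus $\|S_n-M^{(j)}_n\|_p\le3c_j2^{j/2}$ for $n\le2^j$.

For any martingale difference $e\in L^p$, the quantity
$\E\big[(2^{-i}\sum_{k\le2^i}e_k^2)^{p/2}\big]$ is nondecreasing in $i$, by
stationarity and concavity. We apply this remark and (A1) to
$e=d^{(j+1)}-d^{(j)}$. For $n\le2^i\le2^j$, we get
\[
\|M_n^{(j+1)}-M_n^{(j)}\|_p\le C2^{(i-j)/2}\|M_{2^j}^{(j+1)}-M_{2^j}^{(j)}\|_p
\le C2^{i/2}(c_j+c_{j+1}).
\]
The case $i=0$ shows that $d^{(j)}$ converges in $L^p$ to a martingale difference
$d$. Summing over $j\ge i$, we see that $R_n=S_n-M_n$ satisfies
\begin{equation}\label{approx}
\max_{n\le2^i}\|R_n\|_p\le C2^{i/2}\sum_{j\ge i}c_j .
\end{equation}
In particular $R_n/\sqrt n\to0$ in probability. By Theorem \ref{tight} and the
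Billingsley--Ibragimov theorem, $(S_n/\sqrt n)$ is tight if and only if
$\E d^2<\infty$, and it then converges in law to $\mathcal N(0,\E d^2)$. This
proves Item 1.

Item 2 will follow from Theorem \ref{lil} if $X-d$ is negligible. Let
$h_i=2^{-3i/2}\sum_{n\le2^i}|R_n|$. By \eqref{approx}, $\sum_i\E h_i<\infty$.
Hence there are sets $E$ of measure arbitrarily close to $1$ on which the $h_i$
are bounded and tend uniformly to $0$. Given $n$, choose $i$ such that
$2n\le2^i<4n$. Average the identity $R_n=R_{n+k}-R_k\circ\theta^n$ over
$1\le k\le n$. This gives $|R_n|\le8\sqrt n\,(h_i+h_i\circ\theta^n)$, which is
uniformly $o(\sqrt n)$ on $E\cap\theta^{-n}E$. \qed

\section{Proofs of the two negative results}\label{secex}

\subsection{Proof of Theorem \ref{flex}}

\emph{The extension.} Take an ergodic joining of $\theta$ with the dyadic
odometer $\zeta\mapsto\zeta+1$. Then take its product with the shift on an
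i.i.d.\ family $(V_{k,t})_{k\ge0,\,t\in\Z}$ of uniform variables on $[0,1]$. This
system is ergodic. Let $\F_t$ be generated by the whole sequence $(X_s)$, by
$\zeta$, and by the $V_{k,s}$ with $s\le t$. If $N$ is a power of $2$, the
integers $t$ such that $\zeta+t\equiv0\bmod N$ are the left ends of a partition
of $\Z$ into intervals, which we call $N$-blocks.

Let $X^{(k)}$ be the variable $X\I_{k\le|X|<k+1}$ minus its mean. Then
$X=\sum_kX^{(k)}$ and $\sum_k\E|X^{(k)}|<\infty$. We proceed by stages $k\ge0$.
Stage $k$ uses the set of labels $I_k=\{2^k,\dots,2^{k+1}-1\}$. Its input is a
bounded, centered, $\F_{-1}$-measurable variable $e^{(k)}$, with $e^{(0)}=0$. We
put $c^{(k)}=e^{(k)}-X^{(k)}$.

\emph{The parameters of stage $k$.} Let $n_0=1$. For $a\in I_k$, in increasing
order, we make the following choices. Let
\[
\delta_a=2^{-a}/n_{a-1},\qquad\xi^{[a]}_t=c_t^{(k)}\,\I_{V_{k,t}\le\delta_a}/\delta_a .
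\]
This sequence is stationary, bounded and centered. By the ergodic theorem and
dominated convergence, there is a power of two $P_a\ge1/\delta_a$ such that
\begin{equation}\label{merge}
\frac1{P_a}\E\Big|\sum_{s\in Q}\xi_s^{[a]}\Big|\le2^{-a},
\end{equation}
where $Q$ is the $P_a$-block containing $0$. Let $K_a=P_a\|\xi^{[a]}\|_\infty$,
and choose $n_a>n_{a-1}$ such that $r_n\ge2(K_1+\dots+K_a)$ for all $n\ge n_a$.

\emph{The output of stage $k$.} Let $\Lambda_k$ be a power of two larger than all
the $P_a$ and $n_a$, $a\in I_k$. In each $2^k\Lambda_k$-block, label the
$\Lambda_k$-blocks by the elements of $I_k$, in increasing order. Let $a_k(t)$ be
the label at time $t$. A \emph{cell} is a $P_a$-block contained in a
$\Lambda_k$-block with label $a$. Put $\xi_t^{(k)}=\xi_t^{[a_k(t)]}$, and let
$B_t^{(k)}$ be the sum of the $\xi^{(k)}_s$ over the times $s\le t$ in the cell
of $t$. Finally, let $e_t^{(k+1)}=B^{(k)}_{t-1}$ if $t-1$ is the last point of a
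cell, and $e_t^{(k+1)}=0$ otherwise. Then
\begin{equation}\label{balance}
\xi_t^{(k)}-e_t^{(k+1)}=B_t^{(k)}-B_{t-1}^{(k)} .
\end{equation}
The variable $e^{(k+1)}$ is bounded and $\F_{-1}$-measurable, and it is centered
by \eqref{balance}. By stationarity and \eqref{merge},
$\E|e^{(k+1)}|\le\sum_{a\in I_k}2^{-a}$.

\emph{The martingale.} We have $\E(\xi_t^{(k)}\mid\F_{t-1})=c_t^{(k)}$, and the
numbers $\E|\xi^{(k)}|=\E|c^{(k)}|$ are summable. Hence
$d=\sum_k(\xi^{(k)}-c^{(k)})$ is a martingale difference. Since $(X_s)$ is
$\F_0$-measurable, $M_n$ is centered given this sequence. Moreover
$d=X+\sum_k(\xi^{(k)}-e^{(k+1)})$. For $a\in I_k$, put
$B_t^{[a]}=B_t^{(k)}\I_{a_k(t)=a}$. By \eqref{balance},
\[
M_j-S_j=\sum_{a\ge1}\big(B_j^{[a]}-B_0^{[a]}\big).
\]
We have $|B_t^{[a]}|\le K_a$. Also, $B^{[a]}_t\ne B^{[a]}_{t-1}$ only if
$V_{k,t}\le\delta_a$ or if $t-1$ ends a $P_a$-block. This has probability at most
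$2\delta_a$.

Let $n_{a-1}\le n<n_a$, with $a\in I_k$, and consider the times $j\le n$. The
labels smaller than $a$ contribute at most $r_n$ to $|M_j-S_j|$. The labels
$a'>a$ contribute nothing, except on an event of probability at most
$\sum_{a'>a}2n\delta_{a'}\le2^{1-a}$. The label $a$ contributes nothing unless
$a_k(0)=a$ or $a_k(n)=a$, because $n<\Lambda_k$. Therefore
\[
\p\Big(\max_{j\le n}|M_j-S_j|>r_n\Big)\le2^{1-a}+2^{1-k},
\]
which tends to $0$ as $n\to\infty$. \qed

\subsection{Proof of Theorem \ref{norev}}

We add rare bumps to a Gaussian random walk, each one triggered by a large
deviation in the remote past. In forward time the triggers of the visible bumps
are not observed, and a second moment computation in the spirit of Kakutani
(1948) hides these bumps. In backward time, a bump and its trigger are observed
together.

Let $(Z_t)_{t\in\Z}$ be i.i.d.\ standard Gaussian variables, and let $(V_{k,t})$
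be an independent family of i.i.d.\ uniform variables. For $k\ge100$, put
\[
\ell_k=2^{(2k)^2},\quad L_k=2^{(2k+1)^2},\quad m_k=\ell_k\lceil\ln k\rceil,\quad
H_k=\tfrac12\sqrt{\ell_k\ln k},\quad h_k=H_k/\ell_k .
\]
Define $u_k$ by $\p(Z_0>u_k)=1/k$. Then $u_k^2$, $\LL\ell_k$ and $\LL L_k$ are
all equivalent to $2\ln k$.

Call $s$ a \emph{$k$-mark} if $V_{k,s-m_k}$ is the largest of
$V_{k,s-2m_k},\dots,V_{k,s}$. This has probability $1/(2m_k+1)$, and two
$k$-marks are more than $m_k$ apart. A $k$-mark $s$ is \emph{active} if the sum
of $Z_t$ over $(s-2L_k,s-L_k]$ exceeds $u_k\sqrt{L_k}$. Define
\[
G_k(t)=\sum_{s\text{ active $k$-mark}}h_k\,(\ell_k-|t-s-\ell_k|)_+,\qquad
X_t=Z_t+\sum_k\big(G_k(t)-G_k(t-1)\big).
\]
The bumps of level $k$ have disjoint supports. Hence $0\le G_k\le H_k$ and
$|X_t-Z_t|\le\sum_kh_k<\infty$. The variable $X_t$ is a function of the variables
$\omega_s=(Z_s,(V_{k,s})_k)$, $s\le t$.

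\emph{Forward time.} The interval $(-2\ell_k,m_k-2\ell_k]$ contains at most one
active $k$-mark. Let $v_k=(v_k(t))_{t\ge1}$ be the sequence of increments of the
corresponding bump, with $v_k=0$ if there is none. Let $v=\sum_kv_k$. The other
bumps of level $k$ vanish on $[0,m_k/2]$, and $H_k=o(b_{m_k/2})$. Since $H_k$
grows faster than geometrically,
\begin{equation}\label{fwd}
\Big|S_n-\sum_{t=1}^n(Z_t+v(t))\Big|\le\sum_{k:\,m_k/2<n}H_k=o(b_n).
\end{equation}
The vector $v_k$ depends only on $(V_{k,t})_t$ and on the $Z_t$ with
$-3L_k<t\le-L_k/2$. Hence the $v_k$ are independent, and independent of
$(Z_t)_{t\ge1}$. Moreover $\p(v_k\ne0)\le1/k$.

Let $\rho_n$ be the density of $(Z_t+v(t))_{1\le t\le n}$ with respect to the
standard Gaussian law, and let $v'$ be an independent copy of $v$. A Gaussian
integration gives $\|\rho_n\|_2^2=\E\exp(\sum_{t\le n}v(t)v'(t))$. We have
$\sum_t|v_k(t)v_j'(t)|\le2H_kh_j$, and $\sum_{k<j}H_kh_j<\infty$. For $j=k$, the
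bound is $\frac12\ln k$, and the sum vanishes outside an event of probability at
most $k^{-2}$. Therefore
\[
\sup_n\|\rho_n\|_2^2\le C\prod_k(1+k^{-3/2})<\infty .
\]
Thus the law of $(Z_t+v(t))_{t\ge1}$ is absolutely continuous with respect to the
law of $(Z_t)_{t\ge1}$. By the zero-one law, the two laws agree on the tail
$\sigma$-algebra. By (A5), on an enlarged space, $Z_t+v(t)$ coincides for all
large $t$ with an i.i.d.\ standard Gaussian sequence. Together with \eqref{fwd},
this proves the almost sure invariance principle for $(S_n)$.

\emph{Backward time.} For $k>100$, let $C_k$ be the event that
$[-\ell_k,-\ell_k/2]$ contains an active $k$-mark $s$, and that the sum of $Z_t$
over $(-\ell_k,-3L_{k-1}]$ is nonnegative. It depends only on $(V_{k,t})_t$ and
on the $Z_t$ with $-3L_k<t\le-3L_{k-1}$. These events are therefore independent.
Since $\p(C_k)\ge1/(Ck\ln k)$, infinitely many of them occur.

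On $C_k$, we have $G_k(0)-G_k(-\ell_k)=h_k|s|\ge H_k/2$. Over $(-\ell_k,0]$, the
other levels contribute at most
$\sum_{j<k}H_j+\ell_k\sum_{j>k}h_j=o(\sqrt{\ell_k})$. The sum of $Z_t$ over
$(-3L_{k-1},0]$ is $o(\sqrt{\ell_k})$ by the law of the iterated logarithm.

Over $(-2L_k,-L_k]$, all the levels together contribute at most
$\sum_{j\le k}H_j+L_k\sum_{j>k}h_j=o(\sqrt{L_k})$. By Kolmogorov's inequality and
the Borel--Cantelli lemma, shifting this interval by at most $\ell_k$ changes the
sum of the $Z_t$ by $O(k\sqrt{\ell_k})=o(\sqrt{L_k})$. Hence, almost surely, for
infinitely many $k$,
\begin{equation}\label{pattern}
S^-_{\ell_k}\ge\big(\tfrac14-o(1)\big)\sqrt{\ell_k\ln k}\quad\text{and}\quad
S^-_{2L_k}-S^-_{L_k}\ge(\sqrt2-o(1))\sqrt{L_k\ln k}.
\end{equation}

Suppose that $S_n^-=W_n+o(b_n)$ almost surely, for a centered Gaussian random
walk $W$. Its steps have variance $1$, by Theorem \ref{rev}. By \eqref{pattern},
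the event
\[
\big\{W_{\ell_k}\ge\tfrac15\sqrt{\ell_k\ln k}\big\}\cap
\big\{W_{2L_k}-W_{L_k}\ge\sqrt{1.98\,L_k\ln k}\big\}
\]
occurs for infinitely many $k$. But its probability is at most
$k^{-0.02}k^{-0.99}$, which is summable. This is a contradiction. \qed

\section{Proof of the result for intermittent maps, Theorem \ref{gpm}}
\label{secdyn}

We shall write $f-\nu(f)$ as the sum of a martingale difference in $L^p$, $p>1$,
and of a coboundary. As in Korepanov, Kosloff and Melbourne (2018), the
martingale moves only once during each excursion.

We use the following facts from Section 3 of Dedecker, Gou\"ezel and Merlev\`ede
(2010); see in particular the proof of their Proposition 3.1. There is an
interval $I=(z_1,1]$, with first return time $\phi$ and first return map $T_I$,
such that:
\begin{enumerate}
\item The set $\{\phi=n\}\subset I$ is the union of a bounded number of
intervals, on each of which $T,\dots,T^{n-1}$ are monotonic.
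\item The operator $L_nu=\I_IK^n(\I_{\phi=n}u)$ has norm at most
$Cn^{-1-1/\gamma}$ on $\BV(I)$. In particular,
$\nu(\phi=n)\le Cn^{-1-1/\gamma}$.
\item The transfer operator $L=\sum_nL_n$ of $T_I$ has essential spectral radius
less than $1$ on $\BV(I)$, and its fixed points are the constants.
\end{enumerate}
As $L$ contracts $L^1$, its eigenvalues have modulus at most $1$. Hence the
operator $A=(\mathrm{Id}+L)/2$ satisfies $\|A^n\|\le C\kappa^n$, for some
$\kappa<1$, on the functions of $\BV(I)$ with zero integral.

For $u\in L^1(\nu)$, let $\hat u=\sum_{k<\phi}(u-\nu(u))\circ T^k$ on $I$. Norms
of functions on $I$ are taken with respect to the restriction of $\nu$. By Kac's
formula, $\hat u$ has zero integral and $\|\hat u\|_1\le2\nu(|u|)$.

Let $u$ be the indicator function of an interval. Then $|\hat u|\le\phi$, and
$\|\I_{\phi=n}\hat u\|_{\BV}\le Cn$ by Fact 1. By Fact 2,
$\|L\hat u\|_{\BV}\le C\sum n^{-1/\gamma}\le C$, so that
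$\|A^nL\hat u\|_\infty\le C\kappa^n$. Fix $r\in(1,1/\gamma)$, so that
$\phi\in L^r$. For $p\in(1,r)$, define $\vartheta$ by
$1/p=\vartheta+(1-\vartheta)/r$. Note that $\vartheta\le1/p$. By interpolation,
\[
\|\hat u\|_p\le C\nu(u)^\vartheta,\qquad
\|A^nL\hat u\|_p\le C\kappa^{n(1-1/p)}\nu(u)^{\vartheta}.
\]
We choose $p>1$ so close to $1$ that $q\vartheta>1$.

If $f$ is monotonic on an interval and zero elsewhere, then
$f=\int_0^\infty(\I_{f>t}-\I_{f<-t})\,dt$, and these level sets are intervals. If
moreover $\nu(|f|>t)\le H(t)$, we can integrate the previous bounds in $t$:
\[
\|\hat f\|_p\le C,\qquad\|A^nL\hat f\|_p\le C\kappa^{n(1-1/p)} .
\]
By convexity and Fatou's lemma, these bounds hold for every
$f\in\mathcal F(H,\nu)$. We may therefore define two functions in $L^p(I)$ by
\begin{equation}\label{defm}
\chi=\frac12\sum_{n\ge0}A^nL\hat f,\qquad m=\hat f+\chi-\chi\circ T_I .
\end{equation}
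We have $\chi-L\chi=L\hat f$, and hence $Lm=0$.

Realize the chain as a two-sided stationary sequence $(Y_n)_{n\in\Z}$. Then
$Y_{n-1}=TY_n$, and the shift $\theta$ is ergodic. For $X=f(Y_0)-\nu(f)$, the sum
$S_n$ is the sum along the chain, and $S_n^-$ is the Birkhoff sum at the point
$Y_0$. Let $t=\min\{n\ge0:Y_n\in I\}$ and $t'=\min\{n\ge1:Y_n\in I\}$. Put
\[
\F_0=\sigma(t,Y_t),\qquad d=\I_{Y_{-1}\in I}\,m(Y_t),\qquad
g=\chi(Y_t)+X_1+\dots+X_t .
\]
Then $\F_1=\sigma(t',Y_{t'})$ contains $\F_0$, and
$d_1=\I_{Y_0\in I}\,m(Y_{t'})$. On $\{Y_0\in I\}$, the event $\{t'=n\}$ means
that $Y_n\in I$ and $\phi(Y_n)=n$. On this set, we therefore have
$\E(u(Y_{t'})\mid\F_0)=Lu(Y_0)$ for every $u$ which is integrable or nonnegative.
It follows that $d$ is a martingale difference, and that
$\E|d|^s=\int_I|m|^sd\nu$ for all $s>0$.

Finally, $X_1=d_1+g_0-g_1$. This is clear if $Y_0\notin I$, since then $t=t'$ and
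$d_1=0$. If $Y_0\in I$, it follows from \eqref{defm}, because
$\hat f(Y_{t'})=X_1+\dots+X_{t'}$ and $T_IY_{t'}=Y_0$.

Let $\sigma^2=\E d^2=\int_Im^2d\nu$. The sequence $S_n-M_n=g_0-g_n$ is tight, and
$S_n^-$ has the same law as $S_n$. Item 1 follows from the
Billingsley--Ibragimov theorem. Items 2 and 3 follow from Theorems \ref{tight}
and \ref{lil}. \qed

\appendix
\section{Appendix}

Here are the classical results used in the proofs.

\begin{enumerate}
\item[(A1)] (Burkholder (1973).) Let $M_n=\sum_{k\le n}d_k$ be a martingale, and
let $Q_n=(\sum_{k\le n}d_k^2)^{1/2}$. Then $\lambda\p(Q_n>\lambda)\le3\E|M_n|$.
For $1<p<\infty$, the norms $\|M_n\|_p$ and $\|Q_n\|_p$ are comparable, with
constants depending only on $p$.
\item[(A2)] (Kac's formula.) If $\theta$ is ergodic, $\p(B)>0$, $\tau_1$ is the
first return time to $B$ and $\xi\ge0$, then
$\E(\I_B\sum_{k=1}^{\tau_1}\xi_k)=\E\xi$.
\item[(A3)] (L\'evy's Borel--Cantelli lemma.) If $(\mathcal G_j)$ is a filtration
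and $E_j\in\mathcal G_{j+1}$, then, almost surely, $\sum\I_{E_j}<\infty$ if and
only if $\sum\p(E_j\mid\mathcal G_j)<\infty$.
\item[(A4)] If $\theta$ is ergodic and $d\in L^2$ is a martingale difference,
then the forward and the backward sums of $d$ satisfy the almost sure invariance
principle with variance $\E d^2$. See Berger (1990, Theorem 3.1) for the former,
and Cuny and Merlev\`ede (2015, Corollary 2.5) for the latter.
\item[(A5)] (Goldstein (1979).) If two probability measures on $\R^{\mathbb N}$
agree on the tail $\sigma$-algebra, they have a coupling under which the two
sequences almost surely coincide from some time on.
\end{enumerate}

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Berger, E. (1990). An almost sure invariance principle for stationary ergodic sequences of Banach space valued random variables. \emph{Probab. Theory Related Fields} 84.
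\item Billingsley, P. (1961). The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} 12.
\item Brown, A., Rosenthal, J. S. and Zhou, Q. (2026). Markov chain CLTs: resolving open problems. arXiv:2609.07819.
\item Burkholder, D. L. (1973). Distribution function inequalities for martingales. \emph{Ann. Probab.} 1.
\item Chen, X. (1999). Limit theorems for functionals of ergodic Markov chains with general state space. \emph{Mem. Amer. Math. Soc.} 139.
\item Cuny, C. and Merlev\`ede, F. (2015). Strong invariance principles with rate for ``reverse'' martingale differences and applications. \emph{J. Theoret. Probab.} 28.
\item Dedecker, J., Gou\"ezel, S. and Merlev\`ede, F. (2010). Some almost sure results for unbounded functions of intermittent maps and their associated Markov chains. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46.
\item Dedecker, J., Gou\"ezel, S. and Merlev\`ede, F. (2012). The almost sure invariance principle for unbounded functions of expanding maps. \emph{ALEA} 9.
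\item Esseen, C.-G. and Janson, S. (1985). On moment conditions for normed sums of independent variables and martingale differences. \emph{Stochastic Process. Appl.} 19.
\item Goldstein, S. (1979). Maximal coupling. \emph{Z. Wahrsch. Verw. Gebiete} 46.
\item Gordin, M. I. (1973). Abstracts of communications, International Conference on Probability Theory and Mathematical Statistics, Vilnius.
\item Gou\"ezel, S. (2010). Characterization of weak convergence of Birkhoff sums for Gibbs--Markov maps. \emph{Israel J. Math.} 180.
\item Ibragimov, I. A. (1963). A central limit theorem for a class of dependent random variables. \emph{Theory Probab. Appl.} 8.
\item Kakutani, S. (1948). On equivalence of infinite product measures. \emph{Ann. of Math.} 49.
\item Korepanov, A., Kosloff, Z. and Melbourne, I. (2018). Martingale-coboundary decomposition for families of dynamical systems. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35.
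\item Martikainen, A. I. (1980). A converse to the law of the iterated logarithm for random walk. \emph{Teor. Veroyatnost. i Primenen.} 25.
\item Maxwell, M. and Woodroofe, M. (2000). Central limit theorems for additive functionals of Markov chains. \emph{Ann. Probab.} 28.
\item Melbourne, I. and Nicol, M. (2005). Almost sure invariance principle for nonuniformly hyperbolic systems. \emph{Comm. Math. Phys.} 260.
\item Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.} 33.
\item Pruitt, W. E. (1981). General one-sided laws of the iterated logarithm. \emph{Ann. Probab.} 9.
\item Rosalsky, A. (1980). On the converse to the iterated logarithm law. \emph{Sankhy\=a Ser. A} 42.
\item Steiger, W. L. (1974). A converse to the log-log law for martingales. \emph{J. Austral. Math. Soc.}
\item Strassen, V. (1966). A converse to the law of the iterated logarithm. \emph{Z. Wahrsch. Verw. Gebiete} 4.
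\item Voln\'y, D. and Samek, P. (2000). On the invariance principle and the law of iterated logarithm for stationary processes. In \emph{Mathematical Physics and Stochastic Analysis}, World Scientific.
\item Wu, W. B. and Woodroofe, M. (2004). Martingale approximations for sums of stationary processes. \emph{Ann. Probab.} 32.
\end{list}}

\end{document}
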